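\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar{\varepsilon}}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Cohn's conjecture for even exponents]{On Cohn's conjecture for the equation $(a^n-1)(b^n-1)=x^2$ with even exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohn conjectured in 2002 that $(a^n-1)(b^n-1)$ is never a square if $1<a<b$ and $n\geq 5$. In this paper, we prove this for even $n$ with at most finitely many exceptional triples $(a,b,n)$, and without exception once $n$ exceeds an effectively computable absolute constant. The same holds with $1$ replaced by any divisor of $4$. The proof combines a lower bound for a special linear form in three logarithms with a version of Roth's method in which the underlying quadratic field varies.
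\end{abstract}

\maketitle

\section{Introduction}

Let $1<a<b$ and $n\geq 1$ be integers. The equation
\begin{equation}\label{eq:cohn}
	(a^n-1)(b^n-1)=x^2
\end{equation}
asks for $a^n-1$ and $b^n-1$ to have the same squarefree part. For small $n$, this is easy to arrange. If $n=2$, we may take $b=2a^2-1$, or indeed any two $X$-coordinates of one Pell equation $X^2-DY^2=1$. For $n=3$, the pairs $(2,4)$, $(2,22)$, $(4,22)$ and $(3,313)$ are known, and for $n=4$ we have
\[
	(13^4-1)(239^4-1)=9653280^2.
\]

The study of \eqref{eq:cohn} began with Szalay \cite{Szalay}, and much of the literature treats one pair $(a,b)$ at a time. For instance, Luca and Walsh \cite{LucaWalsh} solved the equation for almost all pairs with $b\leq 100$. They also showed that much stronger statements follow from the $abc$-conjecture. Cohn \cite{Cohn} allowed the bases to vary. He proved that the above example is the only one with $4\mid n$, and he proposed the following.

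\begin{conj}[Cohn, 2002 \cite{Cohn}]\label{conj:cohn}
Equation \eqref{eq:cohn} has no solution with $1<a<b$ and $n\geq 5$.
\end{conj}

Because of the link with Pell equations, even exponents have received particular attention. Keskin \cite{Keskin} excluded even $n>4$ when $a$ and $b$ are coprime or of opposite parity, and Fujita and Le \cite{FujitaLe} did so when $a^2-1$ and $b^2-1$ have different $2$-adic valuations; see also \cite{NTZ}. These results restrict the pair $(a,b)$. As far as we know, there has been no exponent $n\equiv 2\pmod 4$ for which \eqref{eq:cohn} was shown to have only finitely many solutions.

Similar conjectures have been made for the equation
\begin{equation}\label{eq:main}
	(a^n-k)(b^n-k)=x^2.
\end{equation}
For $k=-1$, Virbalas \cite{Virbalas} expects no solutions with $n\geq 4$, and he proved this if $4\mid n$, or if $n$ is even and $\gcd(a,b)=1$. For $k=2$, we have $(2^6-2)(10^6-2)=7874^2$, and \c{S}iar and Keskin \cite{SiarKeskin} conjectured that $n\leq 6$ whenever $2<a<b$. Our main result proves the even case of all three conjectures up to finitely many exceptions.

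\begin{thm}\label{thm:main}
Let $k\in\{\pm1,\pm2,\pm4\}$. Then equation \eqref{eq:main} has only finitely many solutions in integers $a,b,n,x$ with $1<a<b$ and $n\geq 6$ even. In all of them $n\leq n_0$, where $n_0$ is an effectively computable absolute constant.
\end{thm}

In other words, the real quadratic fields $\Q(\sqrt{a^n-k})$, $a=2,3,\ldots$, are pairwise distinct for every even $n>n_0$, and there are only finitely many coincidences for the remaining even $n\geq 6$.

Let us stress what Theorem~\ref{thm:main} leaves open. It says nothing about odd exponents. We have not computed $n_0$, and for $6\leq n\leq n_0$ our argument gives no bound for $a$ and $b$. In particular, we do not show that the finite set of exceptions is empty for $k=1$.

We will reduce \eqref{eq:main} to an equation involving Chebyshev-like polynomials. Throughout the paper, we fix $k\in\{\pm1,\pm2,\pm4\}$ and put
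\[
	\sigma=k/|k|\in\{\pm 1\},\qquad c=2/\sqrt{|k|}\in\{2,\sqrt2,1\}.
\]
For odd $s\geq 1$, let
\[
	F_s(u)=\frac{\eps^s+\beps^s}{c},\qquad\text{where}\quad \eps+\beps=cu,\quad \eps\beps=\sigma .
\]
We have $F_1=u$, $F_3=c^2u^3-3\sigma u$ and $F_{s+2}=(c^2u^2-2\sigma)F_s-F_{s-2}$, so $F_s\in\Z[u]$ has degree $s$. For $k=1$, it is the Chebyshev polynomial $T_s$.

\begin{thm}\label{thm:cheb}
The equation
\begin{equation}\label{eq:cheb}
	F_s(a^m)=b^m,\qquad a,b\geq 2,\quad m\geq 3,\quad s\geq 3\text{ odd},
\end{equation}
has only finitely many solutions in integers $a,b,m,s$. Moreover, $m$ is bounded by an effectively computable absolute constant.
\end{thm}

The example of \c{S}iar and Keskin corresponds to $F_3(2^3)=10^3$. Since $T_s(u)/u\equiv\pm s\pmod u$, Theorem~\ref{thm:cheb} also shows that $T_s(u)=y^m$ has only finitely many solutions with $u\geq2$, $m\geq3$ and $s\geq 3$ odd and coprime to $u$.

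There are two obstacles in the proof of Theorem~\ref{thm:cheb}. First, \eqref{eq:cheb} leads to a small linear form in three logarithms, but the usual lower bounds contain the product of two large heights and do not bound $m$. One of our three numbers is extremely close to $1$, and we use this to replace the product by the maximum. The argument uses Laurent's interpolation determinants \cite{Laurent94}, in several variables as in Waldschmidt's book \cite{Waldschmidt}. The observation that numbers close to $1$ allow better estimates goes back to Shorey \cite{Shorey}.

Second, for fixed $m$, the solutions give very good approximations in quadratic fields which change with $a$. Roth's theorem with moving targets \cite{Vojta} requires a fixed field. We therefore go through Roth's method \cite{Roth} directly, letting each solution contribute two variables of very different heights. As in the work of Corvaja and Zannier \cite{CZ}, we filter a space of functions by the order of vanishing at infinity, and as in that of Faltings and W\"ustholz \cite{FW}, we apply the law of large numbers to a product of such filtrations.

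Section~\ref{sec:prelim} contains the tools that we quote. The linear form is studied in Section~\ref{sec:linform} and applied in Section~\ref{sec:boundm} to bound $m$. We complete the proof of Theorem~\ref{thm:cheb} in Section~\ref{sec:fixedm}, and we deduce Theorem~\ref{thm:main} in Section~\ref{sec:proofmain}.

\section{Preliminaries}\label{sec:prelim}

We first recall a finiteness theorem for superelliptic equations and record some properties of the polynomials $F_s$. We then turn to linear forms in two logarithms and to the lemmata needed for our two auxiliary constructions. The absolute logarithmic height is denoted by $\h$.

\subsection{Perfect powers among polynomial values}

\begin{thm}[Baker, 1969 \cite{Baker}; Schinzel and Tijdeman, 1976 \cite{ST}]\label{thm:BST}
Let $f\in\Q[X]$ have at least two simple zeros. Then the equation $f(t)=y^m$ has only finitely many solutions in integers $t$, $y\geq 2$ and $m\geq 3$, and they can be effectively determined.
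\end{thm}

\subsection{The polynomials $F_s$}

\begin{lem}\label{lem:F}
Let $u\geq 8$ be an integer and let $s\geq 1$ be odd. Let $\eps>\beps$ be the roots of $Z^2-cuZ+\sigma$, and put $K=\Q(\sqrt{u^2-k})$.
\begin{enumerate}[(i)]
\item The field $K$ is real quadratic. The numbers $c\eps$ and $\eps^2$ are integers of $K$, with conjugates $c\beps$ and $\beps^2$. Moreover, $\eps$ is an algebraic unit with $\eps>u-1$ and $\h(\eps)=\frac12\log\eps$.
\item We have $F_s(u)^2-k=(u^2-k)z^2$ for some $z\in\Z$.
\item The polynomial $F_s$ has $s$ distinct zeros.
\end{enumerate}
\end{lem}
\begin{proof}
Since $0<|k|<2u-1$, the number $u^2-k$ is not a square. From $c^2k=4\sigma$ we get $c\eps=\frac{c^2}{2}(u+\sqrt{u^2-k})$, and (i) follows. In (ii), take $z=(\eps^s-\beps^s)/(\eps-\beps)$. This is an integer of $K$ which is fixed by conjugation. For (iii), the map $Z\mapsto(Z+\sigma/Z)/c$ is at most two-to-one, and it sends the $2s$ roots of $Z^{2s}=-\sigma$ to zeros of $F_s$.
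\end{proof}

\subsection{Linear forms in two logarithms}

Let $\alpha_1,\alpha_2$ be positive elements of a real quadratic field. Then $|\log\alpha_i|\leq 2\h(\alpha_i)$. Suppose that $f\in\Z[X_1,X_2]$ has partial degrees at most $N_1,N_2$, that the absolute values of its coefficients add up to $\ell$, and that $f(\alpha_1,\alpha_2)\neq0$. Liouville's inequality \cite[Proposition 3.14]{Waldschmidt} states that
\begin{equation}\label{eq:liouville}
	\log|f(\alpha_1,\alpha_2)|\geq-\log \ell-2N_1\h(\alpha_1)-2N_2\h(\alpha_2).
\end{equation}

The next result is \cite[Theorem 2]{Laurent08} with the parameters $\mu=1/2$, $a_i=A_i$ and $h=10(\log B+\log\rho)$. We do not need the value of the constant.

\begin{thm}[Laurent, 2008 \cite{Laurent08}]\label{thm:Laurent}
Let $\alpha_1,\alpha_2>1$ be multiplicatively independent elements of a real quadratic field, let $b_1,b_2\leq B$ be positive integers, and let $\rho\geq e$. Put
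\[
	A_i=\rho|\log\alpha_i|+4\h(\alpha_i)+\log\rho\qquad(i=1,2).
\]
Then, with an effectively computable absolute constant $C_0$,
\begin{equation}\label{eq:Laurent}
	\log|b_2\log\alpha_2-b_1\log\alpha_1|\geq-C_0A_1A_2\frac{(\log B+\log\rho)^2}{(\log\rho)^3}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:Laurent}
After increasing $C_0$, inequality \eqref{eq:Laurent} holds for all positive $\alpha_1,\alpha_2$ in a real quadratic field and all integers $b_1,b_2$ with $|b_i|\leq B$, provided that the linear form is nonzero.
\end{cor}
\begin{proof}
We may assume $\alpha_1,\alpha_2\geq1$. If they are multiplicatively dependent, let $\xi>1$ generate the cyclic group $\langle\alpha_1,\alpha_2\rangle$. If they are independent and $b_1b_2\leq0$, let $\xi$ be an $\alpha_i$ with $b_i\neq0$. In both cases $\h(\xi)\leq\max_i\h(\alpha_i)$, and the linear form has absolute value at least $\log\xi$. By \eqref{eq:liouville}, we have $\log \xi\geq\frac14e^{-2\h(\xi)}$. This suffices, because the right hand side of \eqref{eq:Laurent} is at most $-C_0\max\{A_1,A_2\}$. In the remaining case, Theorem~\ref{thm:Laurent} applies.
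\end{proof}

\subsection{Zero estimates and Siegel's lemma}

Let $G=\C^2\times\C^\times$. Its connected algebraic subgroups are the groups $V\times G''$, where $V\subseteq\C^2$ is a linear subspace and $G''$ is $\{1\}$ or $\C^\times$. We use the following special case of Philippon's zero estimate, for the natural embedding of $G$ in $(\mathbb P^1)^3$.

\begin{lem}[{Philippon, 1986 \cite[Th\'eor\`eme 2.1]{Philippon}}]\label{lem:Philippon}
Let $\Sigma\subset G$ be a finite set containing the identity, and let $D_1,D_2,L$ be positive integers. Suppose that a nonzero polynomial in three variables, with partial degrees at most $D_1,D_2,L$, vanishes at every product of three elements of $\Sigma$. Then there is a connected algebraic subgroup $G'=V\times G''\neq G$ such that
\[
	w(V)\cdot\#(\Sigma \bmod G')\leq 6D_1D_2L.
\]
Here $w(\{0\})=1$, $w(\{0\}\times\C)=D_2$, $w(V)=D_1$ for every other line $V$, and $w(\C^2)=D_1D_2$.
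\end{lem}

Let $P\neq 0$ be a function of $N$ variables which is analytic near a point $z$. Its \textit{index} at $z$ with respect to $(r_1,\ldots,r_N)$ is the least value of $\sum_j n_j/r_j$ for which $\partial_1^{n_1}\cdots\partial_N^{n_N}P(z)\neq0$.

\begin{lem}[{Roth's lemma, see \cite[Lemma 6.3.7]{BG}}]\label{lem:Roth}
Let $R\neq0$ be a polynomial in $N$ variables with algebraic coefficients and partial degrees at most $r_1,\ldots,r_N$. Let $z_1,\ldots,z_N$ be algebraic numbers and let $0<\vartheta\leq1/2$. Assume that
\[
	r_{j+1}\leq\vartheta r_j\quad(1\leq j<N)\qquad\text{and}\qquad
	\vartheta r_j\h(z_j)\geq \h(R)+4Nr_1\quad(1\leq j\leq N).
\]
Then the index of $R$ at $(z_1,\ldots,z_N)$ with respect to $(r_1,\ldots,r_N)$ is at most $2N\vartheta^{1/2^{N-1}}$.
\end{lem}

Note that the field generated by the $z_j$ plays no role in Lemma~\ref{lem:Roth}.

\begin{lem}[{Siegel's lemma, see \cite[Lemma 2.9.1]{BG}}]\label{lem:Siegel}
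A system of at most $N/2$ homogeneous linear equations in $N$ unknowns, with integer coefficients of absolute value at most $E\geq 1$, has a nonzero integer solution whose entries have absolute value at most $NE$.
\end{lem}

\section{On a linear form in three logarithms}\label{sec:linform}

In this section and the next, all implied constants are absolute and effectively computable, and we write $\kappa=\lceil\log m\rceil$.

\begin{prop}\label{prop:linform}
There is an effectively computable absolute constant $m_0$ with the following property. Let $m\geq m_0$ be an integer and let $m\leq X\leq H$. Let $\eta,\gamma$ be positive elements of a real quadratic field with
\[
	|\log\eta|\leq2e^{-X},\qquad \h(\eta)\leq X,\qquad\h(\gamma)\leq H,
\]
and let $\beta,\nu\in\frac1m\Z\cap[-1,1]$. If
\[
	\Lambda=\log\gamma-\beta\log2-\nu\log\eta
\]
is nonzero, then $\log|\Lambda|>-\kappa^9H$.
\end{prop}

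Put $T=\kappa^6$. We first dispose of the situation where $\Lambda$ reduces to a form in two logarithms.

\begin{lem}\label{lem:degenerate}
Proposition~\ref{prop:linform} holds if $\beta$ or $\nu$, in lowest terms, has denominator $d\leq T$.
\end{lem}
\begin{proof}
We apply Corollary~\ref{cor:Laurent} to $md\Lambda$ with $B=m^2$.

\case{Case 1:} $d\nu\in\Z$. Take $\alpha_1=\gamma^d\eta^{-d\nu}$, $\alpha_2=2$ and $\rho=e$. Then $\h(\alpha_1)\leq2TH$, so $A_1=O(TH)$ and $A_2=O(1)$. We obtain $\log|md\Lambda|\geq-O(\kappa^8H)$.

\case{Case 2:} $d\beta\in\Z$. We may assume that $|\Lambda|\leq e^{-X}$. Take $\alpha_1=\gamma^d2^{-d\beta}$, $\alpha_2=\eta$ and $\rho=e^X$. Then $\h(\alpha_1)\leq 2TH$ and
\[
	|\log\alpha_1|=|d\Lambda+d\nu\log\eta|\leq3Te^{-X}.
\]
Thus $A_1=O(TH)$, $A_2=O(X)$ and $\log B=O(X)$, whence $\log|md\Lambda|\geq-O(\kappa^6H)$.

\medskip
Since $\log(md)\leq2\kappa$, both estimates are sufficient for large $m$.
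\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linform}]
By Lemma~\ref{lem:degenerate}, we may assume that both denominators exceed $T$. Suppose that $m$ is large and that $\log|\Lambda|\leq-\kappa^9H$. We set
\[
	q=\lfloor X\rfloor,\quad J=\lceil TH/X\rceil,\quad R=qJ,\quad
	L=\kappa^2,\quad D_1=\kappa R,\quad D_2=\kappa^2J,
\]
as well as $U=LR$ and $N=D_1D_2L$. Then $q\geq m$ and $T\leq J\leq R$, and we have
\begin{equation}\label{eq:params}
	\kappa D_1=qD_2=U,\qquad LTH\leq LJX\leq2U,\qquad U\leq2\kappa^8H,\qquad N=\kappa^5RJ=\kappa U^2/q.
\end{equation}

First, we construct a nonzero determinant. For integers $r,j,t$, consider the point
\begin{equation}\label{eq:points}
	(z_1,z_2,y)=(r+\beta t,\ j+\nu t,\ 2^r\eta^j\gamma^t)\in G.
\end{equation}
Let $\Sigma$ consist of these points with $0\leq r\leq R$, $0\leq j\leq J$ and $0\leq t\leq T$. By our assumption on the denominators, in this range $z_1$ determines $(r,t)$ and $z_2$ determines $(j,t)$. For a connected algebraic subgroup $G'=V\times G''\neq G$, we therefore have
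\[
	w(V)\cdot\#(\Sigma\bmod G')\geq
	\begin{cases}
	RJT=\kappa^6RJ,&\text{if }V=\{0\},\\
	D_2RT=\kappa^8RJ,&\text{if }V=\{0\}\times\C,\\
	D_1JT=\kappa^7RJ,&\text{if }V=\C\times\{0\},\\
	D_1R=\kappa qRJ,&\text{otherwise.}
	\end{cases}
\]
In the last case, we used that the points $(r,0,2^r)$ are distinct modulo $G'$. All four quantities exceed $6N$ when $m$ is large.

Now form the matrix with entries
\[
	\binom{mz_1}{i_1}\binom{mz_2}{i_2}y^l.
\]
Its $N$ rows are indexed by $0\leq i_1<D_1$, $0\leq i_2<D_2$, $0\leq l<L$. Its columns correspond to the points \eqref{eq:points} with $0\leq r\leq3R$, $0\leq j\leq3J$, $0\leq t\leq3T$. By Lemma~\ref{lem:Philippon}, the rows are linearly independent. Let $\Delta\neq0$ be an $N\times N$ minor.

Next, we estimate the entries. Each of them equals $f(z_1,z_2)e^{lt\Lambda}$, where the entire function
\[
	f(z_1,z_2)=\binom{mz_1}{i_1}\binom{mz_2}{i_2}\exp\big(l(z_1\log2+z_2\log\eta)\big)
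\]
depends only on the row. At our points, $|z_1|\leq6R$ and $|z_2|\leq6J$. For $w\in\C$ and $0\leq i\leq D$, we have
\[
	\left|\binom wi\right|\leq\frac{(|w|+D)^i}{i!}\leq e^D\left(1+\frac{|w|}D\right)^D.
\]
Hence, for complex $\zeta$ with $|\zeta|\leq e$, the three factors of $f(\zeta z_1,\zeta^qz_2)$ are bounded in absolute value by
\[
	e^{O(\kappa D_1)},\qquad e^{O(qD_2)}\qquad\text{and}\qquad e^{O(LR)},
\]
respectively. For the third factor, we used that $e^q|\log\eta|\leq2$. By \eqref{eq:params}, each of these bounds is $e^{O(U)}$, and so
\begin{equation}\label{eq:entries}
	|f(\zeta z_1,\zeta^qz_2)|\leq e^{O(U)}\qquad(|\zeta|\leq e).
\end{equation}

Since $mz_1$ and $mz_2$ are integers, $\Delta$ is a polynomial in $\eta$ and $\gamma$ with integer coefficients. Its partial degrees are at most $3NLJ$ and $3NLT$, and the absolute values of its coefficients add up to at most $N!\,e^{O(NU)}=e^{O(NU)}$. From \eqref{eq:liouville} and \eqref{eq:params}, we get
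\begin{equation}\label{eq:Dlower}
	\log|\Delta|\geq-O(NU).
\end{equation}

For an upper bound, put $v=U\sqrt\kappa/4$. Then $q\leq v\leq\frac12\kappa^{17/2}H$, so our assumption on $\Lambda$ gives
\[
	|e^{lt\Lambda}-1|\leq6LT|\Lambda|\leq e^{-v}.
\]
Expanding by rows, we write $\Delta=\sum_I\Delta_I$, where $I$ runs through the $2^N$ sets of rows. The determinant $\Delta_I$ has the entries $f(z_1,z_2)$ in the rows belonging to $I$, and the entries $f(z_1,z_2)(e^{lt\Lambda}-1)$ in the other rows. If $\#I<N/2$, then \eqref{eq:entries} yields $|\Delta_I|\leq e^{O(NU)-Nv/2}$.

Assume that $\#I\geq N/2$. In the rows belonging to $I$, replace $(z_1,z_2)$ by $(\zeta z_1,\zeta^qz_2)$. This defines an entire function $\Delta_I(\zeta)$ with $\Delta_I(1)=\Delta_I$. Expand these rows into Taylor series. A monomial $z_1^{n_1}z_2^{n_2}$ carries the factor $\zeta^{n_1+qn_2}$, and only choices of pairwise distinct monomials contribute to the determinant. The number of monomials with $n_1+qn_2<v$ is at most
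\[
	(v+1)(v/q+1)\leq4v^2/q=N/4.
\]
Thus $\Delta_I(\zeta)$ vanishes at $\zeta=0$ to order at least $Nv/4$. By the Schwarz lemma on the disc $|\zeta|\leq e$ and \eqref{eq:entries}, we find that $|\Delta_I|\leq e^{O(NU)-Nv/4}$.

Altogether, we have
\[
	\log|\Delta|\leq O(NU)-NU\sqrt\kappa/16.
\]
This contradicts \eqref{eq:Dlower} as soon as $m$ exceeds an effectively computable absolute constant.
\end{proof}

\section{An upper bound for $m$ in equation \eqref{eq:cheb}}\label{sec:boundm}

\begin{prop}\label{prop:boundm}
In every solution of \eqref{eq:cheb}, the exponent $m$ is bounded by an effectively computable absolute constant.
\end{prop}
\begin{proof}
Suppose that $m$ is large. We use the notation of Lemma~\ref{lem:F} with $u=a^m$, and we put
\[
	X=2\log\eps,\qquad\delta=\beps/\eps=\sigma e^{-X},\qquad\eta=1+\delta.
\]
Then $X\geq2\log(2^m-1)\geq m$. Moreover, $\eta\in K$, with $|\log\eta|\leq2e^{-X}$ and $\h(\eta)\leq X/2+\log2\leq X$. We have
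\[
	ca^m=\eps\eta\qquad\text{and}\qquad cb^m=\eps^s(1+\delta^s).
\]
In particular, $\log a\leq X/m$ and $\log b\leq sX/m$, so that $\h(b/a^s)\leq sX/m$. As $s$ is odd, $c^{s-1}=2^g$ for an integer $0\leq g<s$. Eliminating $\eps$, we arrive at
\begin{equation}\label{eq:relation}
	m\log(b/a^s)-g\log2+s\log\eta=\log(1+\delta^s).
\end{equation}

Let us first bound $s$ in terms of $\log m$. We divide \eqref{eq:relation} by $m$. The left hand side then becomes the form $\Lambda$ of Proposition~\ref{prop:linform}, with
\[
	\gamma=ba^{-s}\,2^{-\lfloor g/m\rfloor}\eta^{\lfloor s/m\rfloor},\qquad
	\beta=g/m-\lfloor g/m\rfloor,\qquad\nu=\lfloor s/m\rfloor-s/m.
\]
Here $\h(\gamma)\leq3sX/m$ and $0<|\Lambda|\leq e^{-sX}$. Proposition~\ref{prop:linform} therefore gives
\[
	sX<\kappa^9\max\{X,3sX/m\}.
\]
For large $m$ we have $m>3\kappa^9$, and we conclude that $s<\kappa^9$.

Now the term $s\log\eta$ is so small that it can be moved into the error term, leaving only two logarithms; a step of this kind also occurs in \cite[Section 3]{BPV}. By \eqref{eq:relation},
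\[
	\Lambda':=m\log(b/a^s)-g\log2=\log(1+\delta^s)-s\log(1+\delta).
\]
Hence $|\Lambda'|\leq3se^{-X}$. We have $\Lambda'\neq0$, because $(1+\delta)^s-1-\delta^s$ has the same sign as $\delta$. We apply Corollary~\ref{cor:Laurent} with $\alpha_1=b/a^s$, $\alpha_2=2$, $B=m$ and $\rho=e$. Since $A_1=O(sX/m)$ and $A_2=O(1)$, this yields
\[
	X-\log(3\kappa^9)\leq O(\kappa^{11}X/m).
\]
In view of $X\geq m$, this is false for large $m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cheb}}\label{sec:fixedm}

By Proposition~\ref{prop:boundm}, it remains to prove the following.

\begin{prop}\label{prop:fixedm}
For fixed $m\geq3$, equation \eqref{eq:cheb} has only finitely many solutions $(a,b,s)$.
\end{prop}

In this section, implied constants depend only on $m$. Assume that there are infinitely many solutions. For fixed $s$, the polynomial $F_s(t^m)$ has at least $m(s-1)$ simple zeros by Lemma~\ref{lem:F}(iii). For fixed $a$, we have $b^{2m}=(a^{2m}-k)z^2+k$ by Lemma~\ref{lem:F}(ii), and $b$ determines $s$. Thus, by Theorem~\ref{thm:BST}, each value of $s$ and each value of $a$ occurs only finitely often. Consequently, for some odd $s_0$, there is a sequence of solutions with
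\begin{equation}\label{eq:sequence}
	a\to\infty,\qquad s\to\infty,\qquad s\equiv s_0\pmod{2m}.
\end{equation}

In Section~\ref{sec:functions}, we introduce functions which take integer values at all of these solutions. In Section~\ref{sec:aux}, we combine them into an auxiliary function, and in Section~\ref{sec:finish} we derive a contradiction.

\subsection{Functions on a product of two curves}\label{sec:functions}

Let $\mathcal C\subset\C\times\C^\times$ be the curve
\[
	cY^m=Z^m+\sigma Z^{-m}.
\]
It is irreducible, since the right hand side has simple zeros. Its coordinate ring has the basis $1,Y,\ldots,Y^{m-1}$ over $\C[Z,Z^{-1}]$. Take a solution from \eqref{eq:sequence}, let $\eps$ and $K$ be as in Lemma~\ref{lem:F} with $u=a^m$, and put $\tau=\eps^{1/m}>1$. Then
\[
	p=(a,\tau,b,\tau^s)
\]
is a point of $\mathcal C\times\mathcal C$. Both of its components lie on the branch
\begin{equation}\label{eq:branch}
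	Y=\theta Z(1+\sigma Z^{-2m})^{1/m},\qquad|Z|>1,\qquad\text{where }\theta=c^{-1/m}.
\end{equation}
We always regard $Y$ as this function of $Z$, and we write $\partial_j=\partial/\partial Z_j$.

Let $A,B\geq200$ be multiples of $m$. We define $\Phi(A,B)$ to be the set of functions
\[
	\varphi=c^rY_1^iY_2^j\left(Z_1^\alpha Z_2^\beta+\sigma^rZ_1^{-\alpha}Z_2^{-\beta}\right)
\]
on $\mathcal C\times\mathcal C$, where $i,j,\alpha,\beta$ are integers with
\[
	0\leq i,j<m,\qquad-A<\alpha\leq A,\qquad1\leq\beta\leq B,\qquad\alpha+s_0\beta\equiv0\pmod m,
\]
and $r\in\{0,1\}$ is the residue of $(\alpha+s_0\beta)/m$ modulo $2$. These are $2mAB$ linearly independent functions.

\begin{lem}\label{lem:arith}
Let $\varphi\in\Phi(A,B)$ and let $n_1,n_2\geq0$ be integers.
\begin{enumerate}[(i)]
\item The value of $(Z_1\partial_1)^{n_1}(Z_2\partial_2)^{n_2}\varphi$ at $p$ is a rational multiple of $(\sqrt{a^{2m}-k})^{n_1+n_2}$.
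\item The value of $Z_1^{n_1}Z_2^{n_2}\partial_1^{n_1}\partial_2^{n_2}\varphi/(n_1!\,n_2!)$ at $p$ becomes an algebraic integer when multiplied by $(2m^2a^m)^{n_1}(2m^2b^m)^{n_2}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Put $S=(Z^m-\sigma Z^{-m})/(Z^m+\sigma Z^{-m})$. Then $Z\partial Y=YS$ and $Z\partial S=m(1-S^2)$. By induction, $(Z\partial)^nY^i$ is $Y^i$ times an integer polynomial in $S$, which is even or odd according to the parity of $n$. By Lemma~\ref{lem:F}(i), the values
\[
	S(\tau)=\frac{\eps-\beps}{\eps+\beps}\qquad\text{and}\qquad S(\tau^s)=\frac{\eps^s-\beps^s}{\eps^s+\beps^s}
\]
lie in $K$ and change sign under conjugation.

Next, $l=(\alpha+s\beta)/m$ is an integer with $l\equiv r\pmod2$. If we apply $(Z_1\partial_1)^{n_1}(Z_2\partial_2)^{n_2}$ to $\varphi/(Y_1^iY_2^j)$ and evaluate at $p$, we obtain
\[
	\alpha^{n_1}\beta^{n_2}\left(c^r\eps^l+(-1)^{n_1+n_2}c^r\beps^l\right).
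\]
Here $c^r\eps^l\in K$ has the conjugate $c^r\beps^l$. By the Leibniz rule, the value in (i) lies in $K$, and conjugation multiplies it by $(-1)^{n_1+n_2}$.

(ii) The value in question is the coefficient of $t_1^{n_1}t_2^{n_2}$ in $\varphi$ after the substitution $Z_1=\tau(1+t_1)$, $Z_2=\tau^s(1+t_2)$. Let $(y,z)$ be one of $(a,\tau)$ and $(b,\tau^s)$. Since $z$ is a unit, every integer power of $z(1+t)$ is a power series with algebraic integer coefficients. Further,
\[
	Y(z(1+t))^i=y^i\left(1+\frac{t\,\chi(t)}{cy^m}\right)^{i/m},
\]
where $\chi$ is also such a power series. As $m^{2n}\binom{i/m}{n}\in\Z$ and $c$ divides $2$, the coefficient of $t^n$ in this expression becomes integral when multiplied by $(2m^2y^m)^n$. The claim follows.
\end{proof}

By \eqref{eq:branch}, every $\Q(\theta)$-linear combination $\psi$ of elements of $\Phi(A,B)$ has an expansion
\[
	\psi=Z_1^{A+m}Z_2^{B+m}\sum_{\mu,\nu\geq0}\psi_{\mu\nu}Z_1^{-\mu}Z_2^{-\nu},\qquad\psi_{\mu\nu}\in\Q(\theta).
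\]
For $\varphi\in\Phi(A,B)$, the bound $\sum_{n\geq 0}|\binom{i/m}n|\leq2$ and the integrality of $m^{2n}\binom{i/m}n$ show that
\begin{equation}\label{eq:coeffs}
	\varphi_{\mu\nu}=c^r\theta^{i+j}\varphi'_{\mu\nu},\qquad\text{with}\quad m^{\mu+\nu}\varphi'_{\mu\nu}\in\Z\quad\text{and}\quad\sum_{\mu,\nu}|\varphi'_{\mu\nu}|\leq8.
\end{equation}
For $\psi\neq0$, let $\ord\psi$ be the least value of $\mu/A+\nu/B$ with $\psi_{\mu\nu}\neq0$.

\begin{lem}\label{lem:basis}
Let $N=2mAB$. The $\Q(\theta)$-span of $\Phi(A,B)$ has a basis $\psi_1,\ldots,\psi_N$ with
\[
	\ord\psi_n\geq2\sqrt{3n/N}-0.01\qquad(1\leq n\leq N).
\]
\end{lem}
\begin{proof}
Enumerate the pairs $(\mu,\nu)$ in such a way that $\mu/A+\nu/B$ does not decrease. Since $\mathcal C\times\mathcal C$ is irreducible, a nonzero function has a nonzero expansion. By Gaussian elimination, we find a basis whose elements begin at pairwise distinct pairs $(\mu,\nu)$, and we number it by increasing order. Comparing areas, we see that at most $\frac12AB(g+1/A+1/B)^2$ pairs satisfy $\mu/A+\nu/B\leq g$. With $g=\ord\psi_n$, this gives
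\[
	g+0.01\geq\sqrt{2n/(AB)}=2\sqrt{mn/N},
\]
and we recall that $m\geq3$.
\end{proof}

The numbers $2\sqrt{3n/N}$, $1\leq n\leq N$, have mean at least $4/\sqrt3>2.3$. The proof depends on this mean being larger than $2$, and this is where the assumption $m\geq3$ is essential.

\subsection{The auxiliary function}\label{sec:aux}

Let $M=1600m$, and let $\omega$ be sufficiently large in terms of $m$. Any $M$ solutions from \eqref{eq:sequence} together define a point
\[
	\mathbf p=(y_1,z_1,\ldots,y_{2M},z_{2M})\in\mathcal C^{2M},
\]
where $(y_{2i-1},z_{2i-1},y_{2i},z_{2i})$ is the point $p$ of the $i$-th solution. Put $\lambda_j=\log z_j$. Since both $a$ and $s$ tend to infinity, we can choose the solutions one after the other so that
\[
	\lambda_1\geq\omega\qquad\text{and}\qquad\lambda_{j+1}\geq\omega\lambda_j\quad(1\leq j<2M).
\]
We set $Q=400m\lambda_{2M}$ and $d_j=m\lfloor Q/(m\lambda_j)\rfloor$. Then $d_j\geq400m$, and
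\begin{equation}\label{eq:degrees}
	0.99Q\leq d_j\lambda_j\leq Q,\qquad(d_j+m)\lambda_j\leq1.01Q,\qquad d_{j+1}\leq2d_j/\omega,\qquad d_1\leq Q/\omega.
\end{equation}

Consider the products $\varphi_1\cdots\varphi_M$, where $\varphi_i\in\Phi(d_{2i-1},d_{2i})$ is viewed as a function on the $i$-th pair of factors of $\mathcal C^{2M}$. They are linearly independent, and their number $\mathcal N$ satisfies $\log\mathcal N=O(d_1)$. Any linear combination $P$ of them has an expansion
\begin{equation}\label{eq:Pexp}
	P=\sum_{\mu_1,\ldots,\mu_{2M}\geq0}P_\mu\prod_{j=1}^{2M}Z_j^{d_j+m-\mu_j}.
\end{equation}

\begin{lem}\label{lem:aux}
There is a linear combination $P\neq0$ of these products, with rational integer coefficients of absolute value at most $e^{O(d_1)}$, such that
\begin{equation}\label{eq:vanishing}
	P_\mu=0\qquad\text{whenever}\qquad\sum_j\mu_j/d_j<2.2M.
\end{equation}
\end{lem}
\begin{proof}
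We first bound the rank of the linear system \eqref{eq:vanishing} over $\Q(\theta)$. In the $i$-th factor, we use the basis from Lemma~\ref{lem:basis}, with $N_i=2md_{2i-1}d_{2i}$ elements. The product of the basis elements with numbers $n_1,\ldots,n_M$ satisfies \eqref{eq:vanishing}, unless
\begin{equation}\label{eq:bad}
	\sum_{i=1}^M2\sqrt{3n_i/N_i}<2.21M.
\end{equation}
Choose the $n_i$ independently and uniformly at random. Each summand has mean larger than $2.3$. It lies in $[0,2\sqrt3]$, so its variance is at most $3$. By Chebyshev's inequality, \eqref{eq:bad} has probability at most
\[
	\frac{3M}{(0.09M)^2}<\frac{400}M=\frac1{4m}.
\]
Hence the rank is at most $\mathcal N/(4m)$, and we can select at most this many of the equations \eqref{eq:vanishing} which imply all the others.

We write the selected equations in terms of the products $\varphi_1\cdots\varphi_M$ and split them along a fixed basis of $\Q(\theta)$ over $\Q$. As $[\Q(\theta):\Q]\leq2m$, we get at most $\mathcal N/2$ equations over $\Q$. In all of them $\mu_j=O(d_1)$. By \eqref{eq:coeffs}, their coefficients are therefore bounded by $e^{O(d_1)}$ after clearing denominators. Now we apply Lemma~\ref{lem:Siegel}.
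\end{proof}

\begin{lem}\label{lem:index}
The index of $P$ at $(z_1,\ldots,z_{2M})$ with respect to $(d_1,\ldots,d_{2M})$ is at most $1$.
\end{lem}
\begin{proof}
Consider the product
\[
	\prod_{\zeta_1^m=\cdots=\zeta_{2M}^m=1}P(\zeta_1Y_1,Z_1,\ldots,\zeta_{2M}Y_{2M},Z_{2M}).
\]
It is a nonzero function, because $\mathcal C^{2M}$ is irreducible. It involves the $Y_j$ only through $Y_j^m=(Z_j^m+\sigma Z_j^{-m})/c$. Thus it is a Laurent polynomial in the $Z_j$, in which the exponent of $Z_j$ has absolute value at most $m^{2M}(d_j+m)$. Multiplying by a monomial, we obtain a polynomial $R\neq0$ with partial degrees at most $r_j=3m^{2M}d_j$. The number of factors and their degrees in the $Y_j$ depend only on $m$, so Lemma~\ref{lem:aux} gives $\h(R)=O(d_1)$.

Choose $0<\vartheta\leq1/2$, depending only on $m$, with $4M\vartheta^{1/2^{2M-1}}\leq1/(3m^{2M})$. By Lemma~\ref{lem:F}(i), we have $\h(z_j)=\lambda_j/2$. Hence \eqref{eq:degrees} implies
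\[
	r_{j+1}\leq 2r_j/\omega,\qquad r_j\h(z_j)\geq Q,\qquad\h(R)+8Mr_1=O(Q/\omega).
\]
For large $\omega$, Lemma~\ref{lem:Roth} applies. It shows that $R$ has index at most $1/(3m^{2M})$ with respect to the $r_j$, that is, at most $1$ with respect to the $d_j$. Near our point, $R$ is the product of $P$ and an analytic function, so the index of $P$ is no larger.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:cheb}}\label{sec:finish}

By Lemma~\ref{lem:index}, there are integers $n_1,\ldots,n_{2M}\geq 0$ with $\sum_jn_j/d_j\leq1$ and
\[
	\Theta:=\left(\prod_{j}\frac{Z_j^{n_j}\partial_j^{n_j}}{n_j!}\right)P(\mathbf p)\neq0.
\]
We choose them with $\sum_jn_j/d_j$ minimal, and we estimate $\Theta$ from both sides.

The operators $Z^n\partial^n$ and $(Z\partial)^n$ differ only in terms of lower order. By minimality, $\Theta$ is unchanged if we replace each $Z_j^{n_j}\partial_j^{n_j}$ by $(Z_j\partial_j)^{n_j}$. By Lemma~\ref{lem:arith}(i), every product $\varphi_1\cdots\varphi_M$ then contributes a rational multiple of one and the same square root of a positive integer. Therefore, $\Theta^2\in\Q$. On the other hand, by Lemma~\ref{lem:arith}(ii),
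\[
	\Theta\prod_j(2m^2y_j^m)^{n_j}
\]
is an algebraic integer. Its square is thus a nonzero rational integer. Since $y_j^m\leq2z_j^m$, we have $\log(2m^2y_j^m)\leq2m\lambda_j$ for large $\omega$. Using \eqref{eq:degrees}, we obtain
\begin{equation}\label{eq:Tlower}
	\log|\Theta|\geq-2m\sum_jn_j\lambda_j\geq-2mQ.
\end{equation}

For the upper bound, we differentiate \eqref{eq:Pexp} term by term:
\[
	\Theta=\sum_\mu P_\mu\prod_j\binom{d_j+m-\mu_j}{n_j}z_j^{d_j+m-\mu_j}.
\]
By \eqref{eq:coeffs} and Lemma~\ref{lem:aux}, we have $\sum_\mu|P_\mu|\leq e^{O(d_1)}$. The $j$-th binomial coefficient has absolute value at most $2^{d_j+m+\mu_j+n_j}\leq2^{3d_j+\mu_j}$. For large $\omega$, we also have
\[
	(2/z_j)^{\mu_j}\leq e^{-0.99\mu_j\lambda_j}\leq e^{-0.98Q\mu_j/d_j}.
\]
From \eqref{eq:degrees} and \eqref{eq:vanishing}, it follows that
\[
	\log|\Theta|\leq O(d_1)+2.02MQ-0.98\cdot2.2MQ\leq O(Q/\omega)-200mQ.
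\]
For large $\omega$, this contradicts \eqref{eq:Tlower}. Proposition~\ref{prop:fixedm} is proved, and with it Theorem~\ref{thm:cheb}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We reduce \eqref{eq:main} to \eqref{eq:cheb}. For $k=\pm1$, this reduction rests on the divisibility properties of Pell sequences that are used in \cite{Keskin,Virbalas}. We give an argument which covers all six values of $k$.

Let $(a,b,n,x)$ be a solution of \eqref{eq:main} with $1<a<b$ and $n=2m\geq6$. Then
\[
	K:=\Q(\sqrt{a^n-k})=\Q(\sqrt{b^n-k})=\Q(\sqrt D)
\]
for a squarefree integer $D>1$, and $b^n=Dz^2+k$ for some $z\in\Z$. By Theorem~\ref{thm:BST}, each $D$ accounts for only finitely many solutions, which can be effectively determined. We may therefore discard any effectively computable finite set of fields $K$.

Let $\eps_1<\eps_2$ be the numbers $\eps$ of Lemma~\ref{lem:F} for $u=a^m$ and $u=b^m$, respectively. Then $c\eps_1$ and $c\eps_2$ are elements of $K$ of norm $c^2\sigma$, while $\eps_1^2$ and $\eps_2^2$ are units of $K$ of norm $1$. Since the unit group of $K$ has rank one, $\eps_1$ and $\eps_2$ are multiplicatively dependent. Thus there are coprime positive integers $r<s$ and a real number $\eps>1$ with
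\[
	\eps_1=\eps^r,\qquad\eps_2=\eps^s.
\]
Choosing integers $i,j$ with $ir+js=1$, we have $\eps=\eps_1^i\eps_2^j$. In particular, $\eps^2$ is a unit of $K$ of norm $1$. There are two cases, according to the parity of $rs$.

\case{Case 1:} $rs$ is even. Then one of $\eps_1,\eps_2$ is a power of $\eps^2$, so it lies in $K$ and has norm $1$. It follows that $c\in K$. If $c=\sqrt2$, this determines $K$. Otherwise, $c\in\{1,2\}$, and both $\eps_1$ and $\eps_2$ are units of $K$ of norm $\sigma$. Hence $\sigma=1$, and $\eps$ is a unit of $K$ of norm $1$. Let $t\in\Z$ be the trace of $\eps^{r/2}$ if $r$ is even, and of $\eps^{s/2}$ if $s$ is even. Then
\[
	\frac{t^2-2}c\in\{a^m,b^m\}.
\]
By Theorem~\ref{thm:BST}, this leaves an effectively computable finite set of possibilities for $a^m$ or $b^m$, and therefore for $K$.

\case{Case 2:} $rs$ is odd. Then $i+j$ is odd, and so
\[
	c\eps=c\eps_1\cdot(\eps_2/\eps_1)^j\cdot\eps_1^{i+j-1}
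\]
is an element of $K$ of norm $c^2\sigma$. Its conjugate is $c\beps$, where $\beps=\sigma/\eps$. Consequently, $u=(\eps+\beps)/c$ is a positive rational number. With the unit $\xi=-\beps/\eps$, we have
\[
	cu=\eps(1-\xi),\qquad ca^m=\eps^r(1-\xi^r),\qquad cb^m=\eps^s(1-\xi^s).
\]
As $\gcd(r,s)=1$, the numbers $1-\xi^r$ and $1-\xi^s$ generate the ideal $(1-\xi)$ in the ring of all algebraic integers. Thus $u/\gcd(a,b)^m$ is a positive rational unit, that is,
\[
	u=g^m,\qquad\text{where }g=\gcd(a,b).
\]
If $g=1$, then $K=\Q(c\eps)=\Q(\sqrt{1-k})$ is a fixed field. If $g\geq2$, then
\[
	F_s(g^m)=b^m
\]
with $s\geq3$ odd. By Theorem~\ref{thm:cheb}, the exponent $m$ is effectively bounded, and there are only finitely many possibilities for $b$. Since $a<b$, Theorem~\ref{thm:main} follows.

\end{document}
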